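\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}

\title{A short proof for the expected number of crossings\\ in general models of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

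\maketitle

\begin{abstract}
Take a random geometric graph on a Poisson point process in a convex body, with edges governed by independent vertex and edge marks, and project it onto a plane. D\"oring and Nagy determined the order of the expected number of crossings, as well as its precise asymptotics when short edges dominate. We give a short, self-contained proof of their theorem, including the constant and both error terms. For two fixed edge vectors, the set of crossing positions lies between two linear images of product sets, and the theorem follows by taking volumes. The argument yields explicit bounds at every intensity, and smaller error terms for Pareto edge marks.
\end{abstract}

\tableofcontents

\section{Introduction}

A graph with vertices in $\R^d$ can be drawn by projecting it onto a plane. If the graph is random, how many crossings should one expect to see in the drawing?

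Chimani, D\"oring and Reitzner \cite{CDR} answered this for the Gilbert graph. Its vertices form a Poisson point process of intensity $t$ in a convex body $W\subset\R^d$ of volume one, $d\geq 2$, and two of them are joined when they are within distance $r_t$. As $r_t\to0$, the mean number of crossings is asymptotic to a constant times $t^4r_t^{2d+2}$ \cite[Theorem~12]{CDR}. D\"oring and de~Jonge \cite[Lemma~1]{DdJ} showed that the relative error is $\cO_t(r_t)$, as a step towards a Poisson limit theorem for the crossing points.

Recently, D\"oring and Nagy \cite{DN} extended the formula to models that may have long edges. There the vertices carry i.i.d.\ marks $R_y$, the pairs of vertices carry i.i.d.\ marks $W_{y,z}$, and $y$ is joined to $z$ if $\|y-z\|\leq\varphi(R_y,R_z,W_{y,z})$ for a given function $\varphi$. Let $g(x)$ be the probability of an edge between two vertices at distance $x$; it may depend on $t$. For a plane $L$, put
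\begin{equation}\label{eq:constants}
c_d:=2\pi\kappa_{d-2}^2\,\mathbf B\Big(\frac32,\frac d2\Big)^2
\qquad\text{and}\qquad
I_W(L):=\int_L\lambda_{d-2}\big(W\cap(z+L^\perp)\big)^2\dd z,
\end{equation}
where $\lambda_k$ is $k$-dimensional volume, $\kappa_k$ is the volume of the unit ball in $\R^k$, and $\mathbf B$ is the Beta function. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{maintheorem}[{Expected number of crossings \cite[Theorems~A and~6.1]{DN}}]\label{thm:A}
There are constants $\gamma_1,\gamma_1',\gamma_2,\gamma_2'>0$, determined by $W$ alone, such that for every model as above, every $t>0$ and every plane $L$, the number $X_t(L)$ of crossings in the projection onto $L$ satisfies
\begin{equation}\label{eq:order}
\gamma_1't^4\left[\int_0^{\gamma_1}g(x)x^d\dd x\right]^2\leq\EE X_t(L)\leq\gamma_2't^4\left[\int_0^{\gamma_2}g(x)x^d\dd x\right]^2.
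\end{equation}
Suppose in addition that $(R_t)_{t>0}$ are positive numbers with
\[
R_t\to0\qquad\text{and}\qquad
\varepsilon_t:=\frac{\int_{R_t}^{\gamma_2}g(x)x^d\dd x}{\int_0^{R_t}g(x)x^d\dd x}\to0
\]
as $t\to\infty$. Then
\begin{equation}\label{eq:asymptotic}
\EE X_t(L)=\frac18c_d(d+1)^2I_W(L)\,t^4\left[\int_0^{R_t}g(x)x^d\dd x\right]^2\big(1+\cO_t(R_t)\big)\big(1+\cO_t(\varepsilon_t)\big).
\end{equation}
\end{maintheorem}

The only earlier proof known to us is the original one \cite[Section~6.1]{DN}. It estimates the joint density of the lengths of two crossing segments, by confining endpoints to thin annuli, computing sections of the annuli, and letting their widths tend to zero. The dependence on $W$ is bounded through local suprema of the section volumes of $W$ and local infima of those of an inner parallel body. A separate result, \cite[Lemma~4]{DdJ}, is then needed to show that the two bounds differ by $\cO_t(R_t)$.

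We replace all of these steps by one pair of set inclusions, \eqref{eq:inclusions} below. We fix the two edge \emph{vectors}, and locate each edge by its point lying above the crossing. This change of coordinates is linear. The two points have the same projection, and $I_W(L)$ is exactly the volume of the set $K$ of pairs of points of $W$ with the same projection. Hence section volumes at different places never have to be compared, and the whole effect of the boundary is absorbed by shrinking $K$ by a scalar factor.

Several ingredients are not new. The first step, by the Mecke formula, is the same as in \cite{CDR,DN}. The area of the parallelogram spanned by the projected edges, and its integration to obtain $c_d$, appear in \cite[Lemma~8]{CDR}, with the value corrected in \cite{DN}. The position of the crossing is also used in \cite{DdJ}, to bound the intensity measure of the crossing points. Parametrising two intersecting curves by the position of the intersection along each of them is the classical route to Poincar\'e's formula, see \cite[Chapter~7]{Santalo}, and shrinking a convex body towards the centre of an inscribed ball is a standard device. Our contribution is to combine these ideas in \eqref{eq:inclusions}. Beyond calculus, the Mecke formula is the only result we use without proof.

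Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:crossings} proves a non-asymptotic estimate and deduces Theorem~\ref{thm:A} from it. Section~\ref{sec:SRGG}, which is not needed for Theorem~\ref{thm:A}, applies the argument to Pareto edge marks, and Section~\ref{sec:discussion} comments on its scope.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Convex geometry}

Let $d\geq2$. We write $B^d$ for the closed unit ball of $\R^d$, $S^{d-1}$ for the unit sphere, and $[v,w]$ for the segment from $v$ to $w$. A plane $L$ is a two-dimensional linear subspace, $L^\perp$ is its orthogonal complement, and $\cdot\,|_L$ is the orthogonal projection onto $L$. To include $d=2$, we let $\lambda_0$ be the counting measure and $\kappa_0=1$.

The set $W\subset\R^d$ is compact and convex with $\lambda_d(W)=1$. Let $\rho>0$ be its inradius and $D$ its diameter. Translating $W$ affects neither $I_W(L)$ nor the law of the number of crossings, so we assume throughout that
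\[
\rho B^d\subset W\subset DB^d.
\]
In the $(2d-2)$-dimensional Euclidean space $L\times L^\perp\times L^\perp$, define the compact set
\[
K:=\{(z,p_1,p_2)\colon z+p_1\in W,\ z+p_2\in W\}.
\]
Integrating first over $p_1$ and $p_2$ gives
\begin{equation}\label{eq:K}
\lambda_{2d-2}(K)=I_W(L).
\end{equation}
Since $\|z+p_i\|^2\leq\|(z,p_1,p_2)\|^2\leq\|z+p_1\|^2+\|z+p_2\|^2$, the set $K$ lies between the centred balls of radii $\rho$ and $\sqrt2D$. Thus, for every $L$,
\begin{equation}\label{eq:uniform}
\kappa_{2d-2}\,\rho^{2d-2}\leq I_W(L)\leq\kappa_{2d-2}\,(\sqrt2D)^{2d-2}.
\end{equation}

\subsubsection*{Poisson processes and markings}

Let $\eta_t$ be a Poisson point process on $W$ whose intensity measure is $t$ times Lebesgue measure, and let $\eta_{t,\neq}^4$ be the set of ordered quadruples of distinct points of $\eta_t$. We need the following case of the Mecke formula \cite[Theorem~4.4]{LP}: for every measurable $h\colon W^4\to[0,\infty)$,
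\begin{equation}\label{eq:Mecke}
\EE\sum_{\mathbf y\in\eta_{t,\neq}^4}h(\mathbf y)=t^4\int_{W^4}h(\mathbf y)\dd\mathbf y.
\end{equation}
Given $\eta_t$, each point $y$ receives a mark $R_y\geq0$, and each unordered pair of distinct points $y,z$ a mark $W_{y,z}\geq0$. All marks are independent. The vertex marks have one common law and the edge marks another, neither depending on the realisation of $\eta_t$.

\subsubsection*{Random graph models}

Let $\varphi\colon[0,\infty)^3\to[0,\infty)$ be measurable, and symmetric in its first two arguments so that edges are undirected. The graph $\cG_t$ has vertex set $\eta_t$, and distinct vertices $y,z$ are adjacent, written $y\con z$, if $\|y-z\|\leq\varphi(R_y,R_z,W_{y,z})$. Thus $g(x)=\PP(\varphi(R_y,R_z,W_{y,z})\geq x)$. Both $\varphi$ and the laws of the marks may vary with $t$. The number of crossings is
\[
X_t(L):=\frac18\sum_{(v_1,w_1,v_2,w_2)\in\eta_{t,\neq}^4}\ind\big(v_1\con w_1,\ v_2\con w_2,\ [v_1,w_1]|_L\cap[v_2,w_2]|_L\neq\emptyset\big),
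\]
as each pair of vertex-disjoint edges occurs eight times in the sum. This is the same random variable as in \cite{DN}, where the summand is symmetrised.

\subsubsection*{Asymptotic notation}

We write $h_1=\cO_t(h_2)$ if $|h_1|$ is at most a constant times $h_2$ for all sufficiently large $t$.

\section{The number of crossings in general marked models}\label{sec:crossings}

Fix a model $\cG_t$ and a plane $L$, and abbreviate
\[
M(R):=\int_0^Rg(x)x^d\dd x,\qquad A_t:=\frac18c_d(d+1)^2I_W(L)\,t^4.
\]

\subsection{The expected number of crossings}

Both parts of Theorem~\ref{thm:A} come from the following estimate.

\begin{theorem}[Bounds on the expected number of crossings]\label{thm:bounds}
For all $t>0$ and $0<R\leq\rho$,
\[
\Big(1-\frac R\rho\Big)^{2d-2}A_tM(R)^2\leq\EE X_t(L)\leq A_tM(D)^2.
\]
\end{theorem}

\begin{remark}$\ $
\begin{enumerate}[label=\roman*)]
\item For the Gilbert graph with $r_t\leq\rho$, we have $M(r_t)=M(D)=r_t^{d+1}/(d+1)$. Taking $R=r_t$ gives $\EE X_t(L)=\frac18c_dI_W(L)t^4r_t^{2d+2}(1+\cO_t(r_t))$, the result of \cite{CDR,DdJ}.
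\item For fixed $R<\rho$, the two bounds always have the same order in $t$. Indeed, $g$ is non-increasing, so
\[
M(D)=(D/R)^{d+1}\int_0^Rg(Dx/R)x^d\dd x\leq(D/R)^{d+1}M(R).
\]
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For a pair of edge vectors $\ba=(a_1,a_2)\in(\R^d)^2$, let $\Delta(\ba)$ be the area of the parallelogram spanned by $a_1|_L$ and $a_2|_L$, and let
\[
\cC(\ba):=\big\{(v_1,v_2)\in W^2\colon v_1+a_1,\,v_2+a_2\in W,\ \ [v_1,v_1+a_1]|_L\cap[v_2,v_2+a_2]|_L\neq\emptyset\big\}
\]
be the set of crossing positions. It is empty unless $\ba\in(DB^d)^2$.

For four distinct vertices, the events $v_1\con w_1$ and $v_2\con w_2$ involve disjoint sets of marks, so they are independent given $\eta_t$. Taking the expectation over the marks, applying \eqref{eq:Mecke} and substituting $w_i=v_i+a_i$, we get
\begin{equation}\label{eq:mean}
\EE X_t(L)=\frac{t^4}8\int_{(DB^d)^2}g(\|a_1\|)g(\|a_2\|)\,\lambda_{2d}(\cC(\ba))\dd\ba.
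\end{equation}
The volume in the integrand is bounded by the next lemma, which is proved directly afterwards.

\begin{lemma}\label{lemma:volume}
For every $\ba$, we have $\lambda_{2d}(\cC(\ba))\leq I_W(L)\Delta(\ba)$. If $\|a_1\|,\|a_2\|\leq R\leq\rho$, then also
\[
\lambda_{2d}(\cC(\ba))\geq\Big(1-\frac R\rho\Big)^{2d-2}I_W(L)\Delta(\ba).
\]
\end{lemma}

It remains to integrate $\Delta$. As $\Delta$ is homogeneous of degree one in each $a_i$, polar coordinates give, for any measurable $f\geq0$ and $R>0$,
\begin{equation}\label{eq:polar}
\int_{(RB^d)^2}f(\|a_1\|)f(\|a_2\|)\Delta(\ba)\dd\ba=\sigma\left[\int_0^Rf(x)x^d\dd x\right]^2,
\end{equation}
where $\sigma$ is the integral of $\Delta$ over $(S^{d-1})^2$. To find $\sigma$, take $f=1$ and $R=1$. The section of $B^d$ above a point of $L$ of norm $r<1$ has volume $\kappa_{d-2}(1-r^2)^{(d-2)/2}$, so polar coordinates in $L$ yield
\[
\frac\sigma{(d+1)^2}=\left[\kappa_{d-2}\int_0^1r^2(1-r^2)^{\frac{d-2}2}\dd r\right]^2\int_0^{2\pi}\!\!\int_0^{2\pi}|\sin(\psi_1-\psi_2)|\dd\psi_1\dd\psi_2.
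\]
The integral in $r$ equals $\frac12\mathbf B(\frac32,\frac d2)$ and the angular integral equals $8\pi$. Hence $\sigma=c_d(d+1)^2$.

Inserting the upper bound of the lemma into \eqref{eq:mean} and using \eqref{eq:polar} gives $\EE X_t(L)\leq A_tM(D)^2$. Restricting the integral in \eqref{eq:mean} to $(RB^d)^2$ and inserting the lower bound of the lemma gives the other inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:volume}]
Define a linear map between spaces of dimension $2d$ by
\[
T\colon L\times L^\perp\times L^\perp\times\R^2\to(\R^d)^2,\qquad
T(z,p_1,p_2,s_1,s_2):=(z+p_1-s_1a_1,\ z+p_2-s_2a_2).
\]
Here $z$ stands for the crossing, $z+p_i$ for the point of the $i$th edge above it, and $s_i$ for the position of that point along the edge. The variables $p_1,p_2$ enter only the $L^\perp$-components of the image, and do so through the identity map. In orthonormal coordinates adapted to $L$ and $L^\perp$, the matrix of $T$ is therefore block triangular, and
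\[
|\det T|=\left|\det\begin{pmatrix}\mathrm{Id}_2&-a_1|_L&0\\ \mathrm{Id}_2&0&-a_2|_L\end{pmatrix}\right|=\big|\det(a_1|_L,\,-a_2|_L)\big|=\Delta(\ba),
\]
by subtracting the first block row from the second. With $\theta:=1-R/\rho$, we claim that
\begin{equation}\label{eq:inclusions}
T\big((\theta K)\times[0,1]^2\big)\ \subset\ \cC(\ba)\ \subset\ T\big(K\times[0,1]^2\big),
\end{equation}
where the right inclusion holds for all $\ba$, and the left one if $\|a_1\|,\|a_2\|\leq R\leq\rho$. By \eqref{eq:K}, the outer sets have volumes $\theta^{2d-2}I_W(L)\Delta(\ba)$ and $I_W(L)\Delta(\ba)$, so the claim implies the lemma.

For the right inclusion, let $(v_1,v_2)\in\cC(\ba)$. There are $s_1,s_2\in[0,1]$ such that $v_1+s_1a_1$ and $v_2+s_2a_2$ have the same projection $z\in L$. Write $v_i+s_ia_i=z+p_i$ with $p_i\in L^\perp$. Both points lie in $W$ by convexity. Thus $(z,p_1,p_2)\in K$, and $(v_1,v_2)=T(z,p_1,p_2,s_1,s_2)$.

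For the left inclusion, let $(v_1,v_2)=T(z,p_1,p_2,s_1,s_2)$ with $(z,p_1,p_2)\in\theta K$ and $s_1,s_2\in[0,1]$. The segment $[v_i,v_i+a_i]$ contains $z+p_i$, so the two projected segments meet at $z$. Since $z+p_i\in\theta W$ and $\|a_i\|\leq R=(1-\theta)\rho$, this segment is contained in
\[
\theta W+(1-\theta)\rho B^d\subset\theta W+(1-\theta)W=W.
\]
Hence $(v_1,v_2)\in\cC(\ba)$.
\end{proof}

\subsection{The order of magnitude and the precise asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:bounds} with $R=\rho/2$, together with \eqref{eq:uniform}, gives \eqref{eq:order} with
\[
\gamma_1=\rho/2,\qquad\gamma_2=D,\qquad\gamma_1'=b_d(\rho/2)^{2d-2},\qquad\gamma_2'=b_d(\sqrt2D)^{2d-2},
\]
where $b_d:=\frac18c_d(d+1)^2\kappa_{2d-2}$.

For the second part, let $t$ be so large that $R_t\leq\rho$ and $\varepsilon_t\leq1$, and set $Q_t:=\EE X_t(L)/(A_tM(R_t)^2)$. Since $M(D)=(1+\varepsilon_t)M(R_t)$, Theorem~\ref{thm:bounds} with $R=R_t$ and Bernoulli's inequality give
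\[
1-\frac{2d-2}\rho R_t\leq Q_t\leq(1+\varepsilon_t)^2\leq1+3\varepsilon_t.
\]
Therefore $Q_t=\min\{Q_t,1\}\cdot\max\{Q_t,1\}=(1+\cO_t(R_t))(1+\cO_t(\varepsilon_t))$, which is \eqref{eq:asymptotic}. The implied constants depend neither on the model nor on $L$.
\end{proof}

\section{The soft random geometric graph}\label{sec:SRGG}

We now specialise to $\varphi=W_{y,z}$ with Pareto edge marks, so that $g(x)=\min\{1,r_t^\alpha x^{-\alpha}\}$, where $\alpha>0$ is fixed and $r_t\to0$. We keep the notation of Section~\ref{sec:crossings} and put $\beta:=\alpha-d-1$.

\begin{theorem}[Crossings in the Pareto soft random geometric graph]\label{thm:SRGG}
If $\beta>0$, then
\[
\EE X_t(L)=\frac{c_d}8\frac{\alpha^2}{\beta^2}I_W(L)\,t^4r_t^{2d+2}\big(1+\cO_t(\delta_t)\big),
\qquad
\delta_t:=\begin{cases}r_t,&\text{if }\beta>1,\\ r_t\ln(1/r_t),&\text{if }\beta=1,\\ r_t^\beta,&\text{if }\beta<1.\end{cases}
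\]
If $\beta=0$, then
\[
\EE X_t(L)=\frac{c_d(d+1)^2}8I_W(L)\,t^4r_t^{2d+2}\big(\ln(1/r_t)\big)^2\left(1+\cO_t\Big(\frac1{\ln(1/r_t)}\Big)\right).
\]
If $\beta<0$, then
\[
\lim_{t\to\infty}\frac{\EE X_t(L)}{t^4r_t^{2\alpha}}=\frac18\int_{(DB^d)^2}\frac{\lambda_{2d}(\cC(\ba))}{\|a_1\|^\alpha\|a_2\|^\alpha}\dd\ba\in(0,\infty).
\]
\end{theorem}

\begin{remark}
The leading terms for $\beta\geq0$ and the order of magnitude for $\beta<0$ are due to D\"oring and Nagy \cite[Theorem~4.1]{DN}. Their relative errors are $\cO_t(r_t^{\beta/(\beta+1)})$ for $\beta>0$ and $\cO_t(\ln\ln(1/r_t)/\ln(1/r_t))$ for $\beta=0$. The improvement comes from applying Lemma~\ref{lemma:volume} to each pair of edges at its own scale, so that no cut-off $R_t$ has to be chosen.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:SRGG}]
For every $\ba$,
\[
\lambda_{2d}(\cC(\ba))\geq\Big(1-\frac{2d-2}\rho\big(\|a_1\|+\|a_2\|\big)\Big)I_W(L)\Delta(\ba).
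\]
Indeed, if $R:=\|a_1\|+\|a_2\|\leq\rho$, this follows from Lemma~\ref{lemma:volume} and Bernoulli's inequality, and otherwise the right-hand side is at most zero. Insert this into \eqref{eq:mean} and use polar coordinates as in \eqref{eq:polar}. With $N:=\int_0^Dg(x)x^{d+1}\dd x$ and the upper bound of Theorem~\ref{thm:bounds}, we obtain
\begin{equation}\label{eq:no cutoff}
1-\frac{4(d-1)}\rho\cdot\frac N{M(D)}\leq\frac{\EE X_t(L)}{A_tM(D)^2}\leq1.
\end{equation}
For $r_t\leq D$, the two integrals are
\[
M(D)=\frac{r_t^{d+1}}{d+1}+r_t^\alpha\int_{r_t}^Dx^{-\beta-1}\dd x,
\qquad
N=\frac{r_t^{d+2}}{d+2}+r_t^\alpha\int_{r_t}^Dx^{-\beta}\dd x.
\]
If $\beta>0$, then $M(D)=\frac\alpha{(d+1)\beta}r_t^{d+1}(1+\cO_t(r_t^\beta))$ and $N=\cO_t(r_t^{d+1}\delta_t)$, while $r_t^\beta=\cO_t(\delta_t)$. If $\beta=0$, then $M(D)=r_t^{d+1}(\ln(1/r_t)+\cO_t(1))$ and $N=\cO_t(r_t^{d+1})$. In both cases, \eqref{eq:no cutoff} gives the claim.

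Finally, let $\beta<0$. Then $\int_0^Dx^{d-\alpha}\dd x<\infty$, so the integral in the statement is finite and positive by Lemma~\ref{lemma:volume} and \eqref{eq:polar}. For $x>0$, the quantity $r_t^{-\alpha}g(x)=\min\{r_t^{-\alpha},x^{-\alpha}\}$ is at most $x^{-\alpha}$ and converges to it. Dominated convergence in \eqref{eq:mean} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

The randomness of the model enters the proof only through \eqref{eq:mean}. Consequently, Theorems~\ref{thm:A} and~\ref{thm:bounds} hold for any rule of drawing edges under which, given the vertices, two disjoint pairs at distances $x_1$ and $x_2$ are both joined with probability $g(x_1)g(x_2)$. The function $g$ only has to be measurable. They also hold for $n$ independent uniform points in $W$, with $t^4$ replaced by $n(n-1)(n-2)(n-3)$.

The derivation of \eqref{eq:no cutoff} does not use the Pareto law either. It is a version of \eqref{eq:asymptotic} for every model with $M(D)>0$, in which the relative error is bounded by a multiple of the mean of the probability density $g(x)x^d/M(D)$ on $[0,D]$.

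The paper \cite{DN} also contains results on the variance of $X_t(L)$ and on planarity. These are separate from Theorem~\ref{thm:A}, and we have not addressed them.

\begin{thebibliography}{9}

\bibitem{CDR}
M.~Chimani, H.~D\"oring and M.~Reitzner,
\emph{Crossing numbers and stress of random graphs},
Graph Drawing and Network Visualization (GD 2018), Lecture Notes in Comput.\ Sci.\ 11282, Springer, 2018, 255--268. Numbering refers to the extended version, arXiv:1808.07558.

\bibitem{DdJ}
H.~D\"oring and L.~de~Jonge,
\emph{Limit theorems for the number of crossings and stress in projections of a random geometric graph},
J.\ Appl.\ Probab.\ (2025), doi:10.1017/jpr.2025.10030. Lemmas~1 and~4 are Lemmas~2.1 and~2.4 in arXiv:2408.03218.

\bibitem{DN}
H.~D\"oring and K.~Nagy,
\emph{Planarity and number of crossings in general models of random geometric graphs},
arXiv:2609.08395, 2026.

\bibitem{LP}
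G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process},
Cambridge University Press, 2018.

\bibitem{Santalo}
L.~A.~Santal\'o,
\emph{Integral Geometry and Geometric Probability},
Addison-Wesley, 1976.

\end{thebibliography}

\end{document}
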